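\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\HH{\mathcal{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\SM{\mathrm{SM}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\begin{document}

\begin{center}
{\bf ON THE GRADED EHRHART POLYNOMIAL OF\\ SCHUBERT MATROIDS AND POSITROIDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{A{\scriptsize BSTRACT}.}
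Fan and Li found a formula for the Ehrhart polynomial of a Schubert matroid. We refine it to a formula for the graded Ehrhart polynomial of Reiner and Rhoades, which records the whole Hilbert function of the set of lattice points. The formula of Fan and Li is the case $q=1$. We then determine the graded Ehrhart polynomial of every positroid, and more generally of every alcoved polytope: it counts the lattice points of an explicit rational polytope by coordinate sum. As applications, we prove for all alcoved polytopes the conjectures of Reiner and Rhoades that the graded Ehrhart series is rational and satisfies reciprocity, and that the harmonic algebra is finitely generated and Cohen--Macaulay, with the interior ideal as its canonical module. For lattice path matroids we also obtain an explicit denominator.

\section{Introduction}

Fix a $k$-element subset $S$ of $[n]=\{1,\ldots,n\}$. The bases of the {\it Schubert matroid} $\SM_n(S)$ are the $k$-element sets $T\subseteq[n]$ with $|T\cap[i]|\ge|S\cap[i]|$ for all $i$. Uniform, minimal and Catalan matroids are of this form. Every Schubert matroid is a lattice path matroid, and every lattice path matroid is a positroid.

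For a lattice polytope $\P\subseteq\R^n$, the {\it Ehrhart polynomial} is $i(\P,t)=|t\P\cap\Z^n|$. For a matroid $M$ we write $i(M,t)=i(\P(M),t)$, where $\P(M)$ is the convex hull of the indicator vectors of the bases. Fan and Li \cite[Theorem 1.1]{FL} expressed $i(\SM_n(S),t)$ as a sum of products and used this to study Ehrhart positivity. Much more is now known. Ferroni, Morales and Panova \cite{FMP} wrote the Ehrhart polynomial of a lattice path matroid as a sum of order polynomials and deduced its positivity. Jiang \cite{Jiang} computed the $h^*$-polynomials of positroids, and Li and Shao \cite{LS} proved that all integral polypositroids are Ehrhart positive.

These results concern the number of lattice points. Reiner and Rhoades \cite{RR} introduced a finer invariant. For a finite set $Z\subseteq\R^n$, let $D_j$ be the dimension of the space of functions on $Z$ given by polynomials of degree at most $j$, and let $D_{-1}=0$. Put
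\[
\Hilb(Z;q)=\sum_{j\ge0}(D_j-D_{j-1})q^j,\qquad i(\P,t;q)=\Hilb(t\P\cap\Z^n;q).
\]
We call $i(\P,t;q)$ the {\it graded Ehrhart polynomial}. For each integer $t\ge0$ it is a polynomial in $q$, and $i(\P,t;1)=i(\P,t)$. Reiner and Rhoades conjectured graded versions of the basic theorems of Ehrhart theory, and treated several families, including order polytopes and anti-blocking polytopes. Unimodular zonotopes were treated by Crowley and Partida \cite{CP}, and hypersimplices by Libman and Miller \cite{LM}. Some hypothesis on $\P$ is needed, since Cavey \cite{Cavey} showed that the conjectured finite generation fails in general.

In this paper, we compute $i(M,t;q)$ for all Schubert matroids, and then for all positroids. To our knowledge, it was not previously known for either class.

We begin with Schubert matroids. Assume as in \cite{FL} that $n\in S$, and write the indicator vector of $S$ as $(0^{a_1},1^{b_1},\ldots,0^{a_m},1^{b_m})$, where $a_1\ge0$ and the other exponents are positive. Put $r(S)=(a_1,b_1,\ldots,a_m,b_m)$. Let $F(a,b,c,t)$ be the number of points of $\{0,\ldots,t\}^{a+b}$ with coordinate sum $bt+c$. By inclusion-exclusion,
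\[
F(a,b,c,t)=\sum_{j=0}^{a+b}(-1)^j\binom{a+b}{j}\binom{(t+1)(b-j)+a+c-1}{a+b-1},
\]
where $\binom uv=0$ for $u<v$. Define
\[
G(N,p,t)=F(N,0,p,t)-F(N,0,p-1,t),
\]
and for $x\in\{0,\ldots,t\}^n$ define
\[
\mu(x)=\min_{1\le j\le n}\Big\{\sum_{i<j}(t-x_i)+\sum_{i>j}x_i\Big\}.
\]

\begin{theo}\label{main}
Let $M=\SM_n(S)$ with $r(S)=(a_1,b_1,\ldots,a_m,b_m)$. For every $t\ge0$,
\begin{equation}\label{maineq}
i(M,t;q)=\sum_{x\in t\P(M)\cap\Z^n}q^{\mu(x)}
=\sum_{(c_1,\ldots,c_m)}\ \sum_{(p_1,\ldots,p_m)}q^{\nu(c,p)}\prod_{j=1}^mG(a_j+b_j,p_j,t),
\end{equation}
where
\[
\nu(c,p)=\min_{1\le j\le m}\Big\{p_j+\sum_{i<j}(a_it-c_i)+\sum_{i>j}(b_it+c_i)\Big\}.
\]
The last two sums run over integers with $c_1+\cdots+c_m=0$ and, for $1\le j\le m$,
\[
c_1+\cdots+c_j\ge0\quad\text{and}\quad 0\le p_j\le\min\{a_jt-c_j,\ b_jt+c_j\}.
\]
\end{theo}

Every term of \eqref{maineq} is nonnegative. At $q=1$ the sum over $p_j$ telescopes to $F(a_j,b_j,c_j,t)$, and we recover the formula of Fan and Li,
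\[
i(\SM_n(S),t)=\sum_{(c_1,\ldots,c_m)}\prod_{j=1}^mF(a_j,b_j,c_j,t).
\]

For $m=1$ we get the uniform matroid, which is the case studied in \cite{LM}:
\[
i(U_{k,n},t;q)=\sum_{p=0}^{t\min\{k,n-k\}}G(n,p,t)q^p.
\]
The case $m=2$ gives the notched rectangle matroids of \cite{FL}.

\begin{coro}
If $r(S)=(a,b,c,d)$, then $i(\SM_n(S),t;q)$ equals
\[
\sum_{j=0}^{t\min\{a,d\}}\ \sum_{p=0}^{\min\{at-j,\,bt+j\}}\ \sum_{p'=0}^{\min\{ct+j,\,dt-j\}}
G(a+b,p,t)\,G(c+d,p',t)\,q^{\min\{p+dt,\,p'+at\}-j}.
\]
\end{coro}

For an example with $m=3$, the $14$ bases of the Catalan matroid $\SM_6(\{2,4,6\})$ give $1+5q+7q^2+q^3$ at $t=1$.

\subsection{Positroids and alcoved polytopes}

Let $w=(w_{ij})$ be a family of integers indexed by the ordered pairs of distinct elements of $\{0,1,\ldots,d\}$. With the convention $y_0=0$, put
\[
\P(w)=\{y\in\R^d\colon y_j-y_i\le w_{ij}\ \text{for all}\ i\ne j\}.
\]
A nonempty set of this form is an {\it alcoved polytope} \cite{LP}. It is a lattice polytope, since its constraint matrix is totally unimodular. If $M$ is a positroid of rank $k$ on $[n]$, then $\P(M)$ is cut out of the hyperplane $\sum x_i=k$ by the rank inequalities of the cyclic intervals \cite[Section 5]{ARW}. So the coordinates $y_i=x_1+\cdots+x_i$ identify $\P(M)$ with $\P(w)$, where $d=n-1$ and, for $i<j$,
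\[
w_{ij}=\rk_M(\{i+1,\ldots,j\}),\qquad w_{ji}=\rk_M([n]\setminus\{i+1,\ldots,j\})-k.
\]

We attach a second polytope to $w$. Given $s\in\R^d$, put $w^{[d]}=w$. For $l=d,\ldots,1$, define
\begin{equation}\label{elim}
h_l=\min_{0\le i<l}\big(w^{[l]}_{il}+w^{[l]}_{li}\big),\qquad
w^{[l-1]}_{ij}=\min\big\{w^{[l]}_{ij},\ w^{[l]}_{il}+w^{[l]}_{lj}-s_l\big\}\quad(i,j<l,\ i\neq j).
\end{equation}
Each $h_l=h_l(w,s)$ is a minimum of finitely many integer linear forms in $w$ and $s_{l+1},\ldots,s_d$. Hence
\[
\Q(w)=\{s\in\R^d\colon 0\le s_l\le h_l(w,s)\ \text{for}\ 1\le l\le d\}
\]
is a rational polytope, and $\Q(tw)=t\Q(w)$ for $t>0$. We write $|s|=s_1+\cdots+s_d$.

A {\it cycle} is a sequence $C=(i_1,\ldots,i_e)$ of $e\ge2$ distinct elements of $\{0,\ldots,d\}$. Its weight is $w(C)=w_{i_1i_2}+w_{i_2i_3}+\cdots+w_{i_ei_1}$. For a finite set $Z$, let $\gr I(Z)$ be the ideal generated by the top-degree forms of the polynomials vanishing on $Z$. The quotient by this ideal has Hilbert series $\Hilb(Z;q)$.

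\begin{theo}\label{alc}
Let $\P=\P(w)$ be an alcoved polytope, for instance a positroid polytope. For every $t\ge0$,
\begin{equation}\label{alceq}
i(\P,t;q)=\sum_{s\in t\Q(w)\cap\Z^d}q^{|s|}.
\end{equation}
Moreover,
\[
\gr I(t\P\cap\Z^d)=\sum_{\text{cycles }C}\ (y_i-y_j\colon i,j\in C)^{\,tw(C)+1},
\]
and the monomials $y^s$ with $s\in t\Q(w)\cap\Z^d$ form a basis of the quotient by this ideal.
\end{theo}

For example, let $d=2$ and let all $w_{ij}=1$, so that $\P$ is a hexagon. Then $\Q(w)$ is given by $s_1,s_2\ge0$, $s_1\le2$ and $s_1+2s_2\le4$. Thus $i(\P,1;q)=1+2q+3q^2+q^3$. When $\P$ is an order polytope, $\Q(w)$ is the chain polytope; see Example \ref{order}.

\subsection{Harmonic algebras}

Let a polynomial $g$ act on $\R[\xi]=\R[\xi_1,\ldots,\xi_n]$ as the differential operator $g(\partial/\partial\xi)$. The {\it harmonic space} of a finite set $Z\subseteq\R^n$ is
\[
V(Z)=\{f\in\R[\xi]\colon g(\partial/\partial\xi)f=0\ \text{for all}\ g\in\gr I(Z)\}.
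\]
It is a graded vector space with Hilbert series $\Hilb(Z;q)$. Let $\P^\circ$ be the relative interior of $\P$. The {\it harmonic algebra} of $\P$ and its {\it interior ideal} are
\[
\HH_\P=\bigoplus_{t\ge0}z^t\,V(t\P\cap\Z^n),\qquad
\overline{\HH}_\P=\bigoplus_{t\ge1}z^t\,V(t\P^\circ\cap\Z^n),
\]
both taken inside $\R[z,\xi]$. Denote their bigraded Hilbert series by $E_\P(z,q)$ and $\overline E_\P(z,q)$. Thus $E_\P(z,q)=\sum_{t\ge0}i(\P,t;q)z^t$.

The following statements were conjectured for lattice polytopes in \cite[Conjectures 1.1 and 5.5]{RR}.

\begin{theo}\label{harm}
Let $\P$ be an alcoved polytope of dimension $d$.
\begin{itemize}
\item[(1)] The series $E_\P$ and $\overline E_\P$ are rational. They have numerators in $\Z[z,q]$ over a common denominator which is a product of factors $1-q^az^b$ with $a\ge0$ and $b\ge1$.
\item[(2)] We have $q^d\,\overline E_\P(z,q)=(-1)^{d+1}E_\P(z^{-1},q^{-1})$.
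\item[(3)] The algebra $\HH_\P$ is finitely generated and Cohen--Macaulay. Its canonical module is isomorphic to $\overline{\HH}_\P$, up to a shift of the grading.
\end{itemize}
\end{theo}

\subsection{Lattice path matroids}

Let $(l_0,\ldots,l_n)$ and $(u_0,\ldots,u_n)$ be integer sequences from $0$ to $k$, with increments in $\{0,1\}$ and with $l_i\le u_i$. The {\it lattice path matroid} $M[l,u]$ has as bases the sets $T\subseteq[n]$ with $l_i\le|T\cap[i]|\le u_i$ for all $i$.

Given $t$ and $s\in\Z_{\ge0}^n$, define intervals of integers by $J_0=\{0\}$ and
\[
J_i=[\min J_{i-1}+s_i,\ \max J_{i-1}+t-s_i]\cap[tl_i,tu_i]\cap\Z.
\]
Call $s$ {\it admissible} if $s_i\le t$, $s_i<|J_{i-1}|$ and $J_i\ne\emptyset$ for $i=1,\ldots,n$.

The number of terms in \eqref{maineq} grows with $t$, as it does in \cite{FL}. The next theorem describes the dependence on $t$.

\begin{theo}\label{lpm}
Let $M=M[l,u]$. Then $i(M,t;q)$ is the sum of $q^{|s|}$ over all admissible $s$. Furthermore, there are polynomials $f_j\in\mathbb{Q}(q)[t]$ of degree less than $n$ such that
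\begin{equation}\label{expo}
i(M,t;q)=\sum_{j=0}^{\min\{k,n-k\}}f_j(t)\,q^{jt}\qquad\text{for all}\ t\ge0.
\end{equation}
In particular, $\prod_{j=0}^{\min\{k,n-k\}}(1-q^jz)^n$ is a denominator for $E_{\P(M)}(z,q)$.
\end{theo}

An expansion of the form \eqref{expo} does not exist for every alcoved polytope; see Example \ref{theta}. We have not been able to decide the intermediate case.

\begin{ques}
Does \eqref{expo} hold for all positroids? Is the harmonic algebra of a positroid polytope generated by its elements of degree one in $z$?
\end{ques}

Section 2 collects the facts we need on harmonic spaces and rational cones. Theorem \ref{main} is proved in Section 3 by constructing a basis of the harmonic space. Section 4, which is independent of Section 3, proves Theorem \ref{alc}. From it we deduce Theorem \ref{harm} in Section 5 and Theorem \ref{lpm} in Section 6.

\section{Preliminaries}

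By \cite[Theorem 3.3]{KMR}, the polytope of a lattice path matroid is
\begin{equation}\label{lpmpoly}
\P(M[l,u])=\{x\in[0,1]^n\colon l_i\le x_1+\cdots+x_i\le u_i\ \text{for}\ 1\le i\le n\}.
\end{equation}
For $\SM_n(S)$ we have $l_i=|S\cap[i]|$ and $u_i=\min\{i,k\}$. In this case the upper bounds follow from $x\in[0,1]^n$ and $x_1+\cdots+x_n=k$.

The pairing $\langle g,f\rangle=(g(\partial/\partial\xi)f)(0)$ is perfect in each degree. Under it, the orthogonal complement of a homogeneous ideal is the space of polynomials that the ideal annihilates. So $V(Z)$ is the graded dual of the quotient by $\gr I(Z)$, and $\dim V(Z)=|Z|$. The following description goes back to de Boor and Ron \cite{BR}; see also \cite{RR}.

\begin{lem}\label{least}
The space $V(Z)$ is spanned by the lowest-degree forms of the nonzero linear combinations of the power series $e^{x\cdot\xi}$, $x\in Z$.
\end{lem}

\begin{proof}
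Let $f$ be such a combination and let $g$ vanish on $Z$. Then $g(\partial/\partial\xi)f=0$. The component of least possible degree in this equation says that the top form of $g$ annihilates the lowest form of $f$. So the lowest forms lie in $V(Z)$. The $|Z|$ exponentials are linearly independent, so the lowest forms span a space of dimension $|Z|$.
\end{proof}

By the lemma, $V(Z)$ is unchanged by translations of $Z$. If $Z$ lies in a subspace $W$, then $V(Z)\subseteq\mathrm{Sym}(W)$, compatibly with linear isomorphisms of $W$. Hence $i(\P,t;q)$, $\HH_\P$ and $\overline\HH_\P$ depend only on the affine lattice isomorphism class of $\P$.

For a subspace $L\subseteq\R^n$ and $f\in\R[\xi]$, let $\deg_Lf$ be the degree of $f(\xi+v)$ as a polynomial in $v\in L$ with coefficients in $\R[\xi]$. We set $\deg_L0=-\infty$.

\begin{lem}\label{degL}
The degree along a subspace has the following properties.
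\begin{itemize}
\item[(1)] For $a\ge0$, we have $\deg_Lf\le a$ if and only if every product of $a+1$ derivatives in directions from $L$ annihilates $f$.
\item[(2)] $\deg_L(fg)=\deg_Lf+\deg_Lg$.
\item[(3)] If $L\subseteq L_1+\cdots+L_e$, then $\deg_Lf\le\deg_{L_1}f+\cdots+\deg_{L_e}f$.
\item[(4)] Restricting $f$ to a subspace containing $L$ does not increase $\deg_Lf$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is Taylor's formula, (2) holds because $\R[\xi]$ is a domain, and (4) is clear. For (3), expand a product of more than $\sum_j\deg_{L_j}f$ derivatives along $L$ in terms of derivatives along the $L_j$. Each term contains more than $\deg_{L_j}f$ derivatives along $L_j$ for some $j$.
\end{proof}

Finally, let $K\subseteq\R^e$ be a pointed rational polyhedral cone of dimension $e$, with interior $K^\circ$. For $Y\subseteq\R^e$, write $\sigma_Y=\sum_{v\in Y\cap\Z^e}X^v$. We use four standard facts.
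\begin{itemize}
\item[(C1)] If $Y$ is a rational polyhedron with pointed recession cone, then $\sigma_Y$ is a Laurent polynomial divided by $\prod_v(1-X^v)$. Here $v$ runs over the primitive generators of the extreme rays of the recession cone. See \cite[Theorem 2.12]{BG}.
\item[(C2)] The series $\sigma_K$ is a finite sum of Laurent polynomials, each divided by at most $e$ factors $1-X^v$ as in (C1). See \cite[Chapter 3]{BeRo}.
\item[(C3)] (Stanley) $\sigma_K(X^{-1})=(-1)^e\sigma_{K^\circ}(X)$. See \cite[Theorem 4.3]{BeRo}.
\item[(C4)] (Gordan, Hochster, Danilov, Stanley) The semigroup algebra $\R[K\cap\Z^e]$ is finitely generated and Cohen--Macaulay of dimension $e$. Its canonical module is the ideal spanned by $K^\circ\cap\Z^e$. See \cite[Section 6.1 and Theorem 6.3.5]{BH}.
\end{itemize}

\section{Proof of Theorem \ref{main}}

We use the bracketing of Greene and Kleitman \cite{GK}, together with products of differences over noncrossing matchings, which are classical in the invariant theory of binary forms.

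For $x\in\{0,\ldots,t\}^N$, let $W(x)$ be the word made of $N$ consecutive {\it segments}, where segment $i$ consists of $x_i$ closing brackets followed by $t-x_i$ opening brackets. Match the brackets in the usual way. All unmatched closing brackets precede all unmatched opening brackets. Changing unmatched letters, while keeping this property, does not change the matched pairs. Let $\rho_i(x)$ be the number of matched closing brackets in segment $i$, so that $W(x)$ has $|\rho(x)|$ pairs.

\begin{lem}\label{bracket}
Fix $0\le X\le Nt$. The map $\rho$ is injective on $\{x\in\{0,\ldots,t\}^N\colon|x|=X\}$. The number of $x$ in this set for which $W(x)$ has $p$ pairs is $G(N,p,t)$ if $0\le p\le\min\{X,Nt-X\}$, and is $0$ otherwise.
\end{lem}

\begin{proof}
Let $\mathcal A_p$ be the set of $v\in\{0,\ldots,t\}^N$ such that $|v|=p$ and every closing bracket of $W(v)$ is matched. Each segment of a word $W(x)$ consists of matched closing brackets, then unmatched letters, then matched opening brackets. So turning all unmatched closing brackets into opening brackets produces $W(\rho(x))$. Thus $\rho(x)\in\mathcal A_p$, where $p$ is the number of pairs, and clearly $p\le\min\{X,Nt-X\}$.

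Conversely, let $v\in\mathcal A_p$ with $p\le\min\{X,Nt-X\}$. Turn the first $X-p$ of the $Nt-2p$ unmatched letters of $W(v)$ into closing brackets. The result is a word $W(x)$ with $|x|=X$ and with the same pairs. The two constructions are mutually inverse.

For $X\le Nt/2$ we obtain $F(N,0,X,t)=|\mathcal A_0|+\cdots+|\mathcal A_X|$. Hence $|\mathcal A_p|=G(N,p,t)$ for $p\le Nt/2$.
\end{proof}

\begin{lem}\label{concat}
Let $W=W_1\cdots W_m$ be a word of brackets. Suppose that $W_j$ has $O_j$ opening brackets, $X_j$ closing brackets and, when matched on its own, $p_j$ pairs. Then the number of pairs of $W$ is
\[
\min_{1\le j\le m}\Big\{p_j+\sum_{i<j}O_i+\sum_{i>j}X_i\Big\}.
\]
\end{lem}

\begin{proof}
The number of unmatched closing brackets of a word is the largest excess of closing over opening brackets in a prefix, the empty prefix included. For $W_j$ it is $X_j-p_j$. For $W$ it is therefore $\max_j\{X_j-p_j+\sum_{i<j}(X_i-O_i)\}$. Subtract this from $\sum_iX_i$.
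\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z=t\P(M)\cap\Z^n$ and $x\in Z$. A single segment contains no pair, so $W(x)$ has $\mu(x)$ pairs by Lemma \ref{concat}. Record each pair as $(a,b)$, where $a<b$ are the segments containing its opening and its closing bracket. Define
\[
\varphi_x=\prod_{\text{pairs }(a,b)}\big(e^{\xi_b}-e^{\xi_a}\big)\ \prod_{b=1}^ne^{(x_b-\rho_b(x))\xi_b}.
\]

A term $\pm e^{x'\cdot\xi}$ in the expansion of $\varphi_x$ arises by selecting all unmatched closing brackets and one letter from each pair. Here $x'_i$ is the number of selected letters in segment $i$. Thus $0\le x'_i\le t$ and $|x'|=kt$. Selecting the opening bracket of a pair in place of the closing one moves a unit to the left. So each partial sum of $x'$ is at least the corresponding partial sum of $x$, and $x'\in Z$ by \eqref{lpmpoly}.

By Lemma \ref{least}, the lowest form
\[
\psi_x=\prod_{\text{pairs }(a,b)}(\xi_b-\xi_a)
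\]
of $\varphi_x$ lies in $V(Z)$. Its largest monomial in the lexicographic order with $\xi_n>\cdots>\xi_1$ is $\xi^{\rho(x)}$. These monomials are distinct by Lemma \ref{bracket}, so the $\psi_x$ are linearly independent. Since $\dim V(Z)=|Z|$, they form a homogeneous basis of $V(Z)$. This proves the first equality in \eqref{maineq}.

Now cut $x$ into consecutive blocks of lengths $a_j+b_j$, and write the sum of block $j$ as $b_jt+c_j$. Since $0\le x_i\le t$, the lower bounds on the partial sums follow from those at the ends of the blocks. So a point $x\in\{0,\ldots,t\}^n$ lies in $Z$ exactly when $c_1+\cdots+c_j\ge0$ for all $j$, with equality for $j=m$.

The word of block $j$ has $a_jt-c_j$ opening and $b_jt+c_j$ closing brackets. Suppose that it has $p_j$ pairs. By Lemma \ref{bracket}, $p_j$ lies in the stated range and the block can be chosen in $G(a_j+b_j,p_j,t)$ ways. By Lemma \ref{concat}, $\mu(x)=\nu(c,p)$. The second equality follows.
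\end{proof}

\section{Positroids and alcoved polytopes}

In this section $w$ is an arbitrary integer family, and $Z(w)=\P(w)\cap\Z^d$ may be empty. Let $\mathbf e_1,\ldots,\mathbf e_d$ be the standard basis of $\R^d$, and put $\mathbf e_0=0$. For a cycle $C$, let $L_C$ be the span of the vectors $\mathbf e_i-\mathbf e_j$ with $i,j\in C$, and write $\deg_C=\deg_{L_C}$. Define
\[
H(w)=\{f\in\R[\xi_1,\ldots,\xi_d]\colon \deg_Cf\le w(C)\ \text{for every cycle}\ C\}.
\]
This is a graded subspace by Lemma \ref{degL}(1). We shall prove that $H(w)=V(Z(w))$ by establishing one inclusion and then bounding the dimension of $H(w)$.

\begin{lem}\label{incl}
We have $V(Z(w))\subseteq H(w)$.
\end{lem}

\begin{proof}
Fix a cycle $C$. To each of its arcs $i\to j$ attach the slack $\lambda_{ij}=w_{ij}-y_j+y_i$. On $Z(w)$ the slacks are nonnegative integers with sum $w(C)$. If $w(C)<0$, then $Z(w)$ is empty and there is nothing to prove.

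Otherwise, choose integers $a_{ij}\ge0$, one for each arc, with sum $w(C)+1$. At each point of $Z(w)$ some slack satisfies $\lambda_{ij}<a_{ij}$, so $\prod\binom{\lambda_{ij}}{a_{ij}}$ vanishes on $Z(w)$. Hence $\prod(y_i-y_j)^{a_{ij}}\in\gr I(Z(w))$. The form $y_i-y_j$ acts as the derivative along $\mathbf e_i-\mathbf e_j$, and the vectors coming from the arcs span $L_C$. Now apply Lemma \ref{degL}(1).
\end{proof}

For $d\ge1$ and an integer $a\ge0$, write one step of \eqref{elim} as
\[
h(w)=\min_{0\le i<d}(w_{id}+w_{di}),\qquad w^{(a)}_{ij}=\min\{w_{ij},\ w_{id}+w_{dj}-a\}\quad(i,j<d).
\]
Then $(s',a)\in\Q(w)$ if and only if $a\le h(w)$ and $s'\in\Q(w^{(a)})$. For $d=0$, both $Z(w)$ and $\Q(w)$ consist of one point, and $H(w)=\R$.

For $Z\subseteq\Z^d$, let $Z^{(a)}$ be the set of $y'\in\Z^{d-1}$ such that $(y',y_d)\in Z$ for more than $a$ values of $y_d$.

\begin{lem}\label{count}
The set $Z(w)^{(a)}$ equals $Z(w^{(a)})$ if $a\le h(w)$, and is empty otherwise. Consequently, $|Z(w)|=|\Q(w)\cap\Z^d|$.
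\end{lem}

\begin{proof}
Suppose that $y'$ satisfies the inequalities not involving $y_d$. The allowed values of $y_d$ form the interval from $\max_{j<d}(y_j-w_{dj})$ to $\min_{i<d}(y_i+w_{id})$. It contains more than $a$ integers exactly when
\[
y_j-y_i\le w_{id}+w_{dj}-a\quad\text{for all}\ i,j<d.
\]
The cases $i=j$ say that $a\le h(w)$, and the first claim follows. Since $|Z|=\sum_{a\ge0}|Z^{(a)}|$, the second follows by induction on $d$.
\end{proof}

Counting fibres in this way is the usual method for finding the lexicographic standard monomials of a finite set \cite{CM,FRR}. It was applied to the bases of a matroid in \cite{ESS}. In general it does not compute $\Hilb(Z;q)$: for $Z=\{(0,0),(1,1),(2,4)\}$ it gives $1+q+q^2$ instead of $1+2q$. The next lemma is the reason that it does so for alcoved polytopes.

\begin{lem}\label{key}
Let $0\ne f\in H(w)$. Write $f=\xi_d^{\,a}g$, where $\xi_d$ does not divide $g$, and put $\bar g=g|_{\xi_d=0}$. Then $a\le h(w)$ and $\bar g\in H(w^{(a)})$.
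\end{lem}

\begin{proof}
We have $\deg_C\xi_d=1$ if $d\in C$, and $\deg_C\xi_d=0$ otherwise. By Lemma \ref{degL}(2),
\begin{equation}\label{drop}
\deg_Cg\le w(C)-a\quad\text{if}\ d\in C,\qquad \deg_Cg\le w(C)\quad\text{if}\ d\notin C.
\end{equation}
Since $g\ne0$, the cycles $(i,d)$ give $a\le h(w)$.

Let $C$ be a cycle in $\{0,\ldots,d-1\}$. By Lemma \ref{degL}(4), it suffices to show that $\deg_Cg\le w^{(a)}(C)$. Call an arc $i\to j$ of $C$ a {\it detour} if $w^{(a)}_{ij}<w_{ij}$, in which case $w^{(a)}_{ij}=w_{id}+w_{dj}-a$. If there are no detours, the claim is \eqref{drop}.

Suppose that there are $e\ge1$ detours. Deleting them cuts $C$ into $e$ directed paths, some of which may be single vertices. Close each path into a cycle by adding an arc from its last vertex to $d$ and an arc from $d$ to its first vertex. Call the resulting cycles $C_1,\ldots,C_e$. Together they use each remaining arc of $C$ once, and they use the arcs $i\to d$ and $d\to j$ once for each detour $i\to j$. Therefore
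\[
w^{(a)}(C)=\sum_{l=1}^e\big(w(C_l)-a\big).
\]
Every vertex $i$ of $C$ lies on some $C_l$, and then $\mathbf e_i-\mathbf e_d\in L_{C_l}$. Hence $L_C\subseteq L_{C_1}+\cdots+L_{C_e}$. By Lemma \ref{degL}(3) and \eqref{drop},
\[
\deg_Cg\le\sum_{l=1}^e\deg_{C_l}g\le\sum_{l=1}^e\big(w(C_l)-a\big)=w^{(a)}(C).\qedhere
\]
\end{proof}

For $f\ne0$, let $\lead(f)$ be the exponent $s$ of the monomial of $f$ for which $s_d$ is least, then $s_{d-1}$ is least, and so on. On homogeneous polynomials this is the reverse lexicographic leading exponent. Note that $\lead(fg)=\lead(f)+\lead(g)$.

\begin{prop}\label{struct}
For every integer family $w$, we have $V(Z(w))=H(w)$. The leading exponents of the nonzero homogeneous elements of $H(w)$ are exactly the points of $\Q(w)\cap\Z^d$.
\end{prop}

\begin{proof}
In the notation of Lemma \ref{key}, $\lead(f)=(\lead(\bar g),a)$. By induction on $d$, it follows that $\lead(f)\in\Q(w)$ for every nonzero $f\in H(w)$. A finite-dimensional space of polynomials has as many leading exponents as its dimension. So Lemmas \ref{incl} and \ref{count} give
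\[
|Z(w)|=\dim V(Z(w))\le\dim H(w)\le|\Q(w)\cap\Z^d|=|Z(w)|.
\]
Equality holds throughout. Since $H(w)$ is graded, its homogeneous elements already have $\dim H(w)$ distinct leading exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alc}]
Apply Proposition \ref{struct} to $tw$. The degree $j$ part of $V(t\P\cap\Z^d)$ has a basis whose leading exponents are the lattice points $s\in t\Q(w)$ with $|s|=j$. This gives \eqref{alceq}. The pairing of this basis with the corresponding monomials $y^s$ is triangular with nonzero diagonal. So these monomials form a basis of the dual space, which is the quotient by $\gr I(t\P\cap\Z^d)$.

By Lemma \ref{degL}(1), the ideal $\sum_C(y_i-y_j\colon i,j\in C)^{tw(C)+1}$ has orthogonal complement $H(tw)=V(t\P\cap\Z^d)$. Hence it equals $\gr I(t\P\cap\Z^d)$.
\end{proof}

Proposition \ref{struct} and Lemma \ref{count} also give a recursion that does not refer to $w$. Since the coordinates may be relabelled, it applies to any one of them.

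\begin{coro}\label{rec}
Let $Z\subseteq\Z^d$ be a finite set defined by integer bounds on coordinates and on differences of coordinates. Then each $Z^{(a)}$ is a set of the same kind, and
\[
\Hilb(Z;q)=\sum_{a\ge0}q^a\Hilb(Z^{(a)};q).
\]
\end{coro}

\begin{exam}\label{order}
The order polytope of a partial order $\prec$ on $[d]$ is $\P(w)$, where $w_{0j}=1$, $w_{j0}=0$, and for $i,j\ge1$ we put $w_{ij}=0$ if $j\prec i$ and $w_{ij}=1$ otherwise. Starting from $0$ and descending a chain gives a cycle of weight $1$. The nonzero vertices of any cycle $C$ are covered by $w(C)$ chains. By Lemma \ref{degL}(3), $H(tw)$ consists of the polynomials of degree at most $t$ in the variables of each chain. So $\Q(w)$ is the chain polytope. This recovers Stanley's theorem that the two poset polytopes have the same Ehrhart polynomial \cite{Stan}, and its graded version in \cite{RR}.
\end{exam}

\section{Harmonic algebras}

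In this section we prove Theorem \ref{harm}. The affine hull of an alcoved polytope is defined by equations $y_j-y_i=w_{ij}$. Eliminating variables with these equations gives a lattice isomorphism with a full-dimensional alcoved polytope. So we assume that $\P=\P(w)$ has dimension $d$ in $\R^d$.

Let $w-\mathbf 1$ denote the family $(w_{ij}-1)$, and define $s-\mathbf 1$ similarly. Then $t\P^\circ\cap\Z^d=Z(tw-\mathbf 1)$, and Proposition \ref{struct} gives
\[
\HH_\P=\bigoplus_{t\ge0}z^tH(tw),\qquad\overline\HH_\P=\bigoplus_{t\ge1}z^tH(tw-\mathbf 1).
\]
By Lemma \ref{degL}(2), the first space is an algebra and the second is an ideal in it. Put
\[
K=\{(t,s)\in\R\times\R^d\colon t\ge0,\ s\in\Q(tw)\}.
\]
This is a rational polyhedral cone. It is pointed, since $t=0$ forces $s=0$.

\begin{lem}\label{interior}
A lattice point $(t,s)$ lies in the interior $K^\circ$ if and only if $t\ge1$ and $s-\mathbf 1\in\Q(tw-\mathbf 1)$.
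\end{lem}

\begin{proof}
The cone $K$ is defined by the nonnegativity of $t$, of the $s_l$, and of the forms $\ell-s_l$, where $\ell$ runs over the linear forms whose minimum is $h_l(tw,s)$. None of these forms is zero. So a lattice point is interior exactly when $t\ge1$ and $1\le s_l\le h_l(tw,s)-1$ for all $l$.

Replace $(tw,s)$ by $(tw-\mathbf 1,s-\mathbf 1)$ in \eqref{elim}. By descending induction on $l$, every entry at every stage decreases by exactly $1$. Hence $h_l(tw-\mathbf 1,s-\mathbf 1)=h_l(tw,s)-2$. The conditions above thus read $0\le s_l-1\le h_l(tw-\mathbf 1,s-\mathbf 1)$.
\end{proof}

Since $t\P^\circ$ contains lattice points for large $t$, Lemmas \ref{count} and \ref{interior} show that $\dim K=d+1$.

\begin{proof}[Proof of Theorem \ref{harm}]
By Proposition \ref{struct} and Lemma \ref{interior},
\[
E_\P(z,q)=\sigma_K(z,q,\ldots,q),\qquad q^d\,\overline E_\P(z,q)=\sigma_{K^\circ}(z,q,\ldots,q).
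\]
Thus (1) follows from (C1) and (C3), and (2) follows from (C3). The numerators have no negative powers because both series lie in $\Z[q][[z]]$.

For (3) we pass to initial algebras, as in \cite{CHV}. For a homogeneous $f\ne0$, put $\ini(z^tf)=z^t\xi^{\lead(f)}$. For a bigraded subspace $U$, let $\ini(U)$ be the span of the initial monomials of its bihomogeneous elements. Then
\[
A:=\ini(\HH_\P)=\R[K\cap\Z^{d+1}].
\]
By Lemma \ref{interior} and (C4), $\xi_1\cdots\xi_d\cdot\ini(\overline\HH_\P)$ is the canonical module of $A$.

Choose bihomogeneous $g_1,\ldots,g_N\in\HH_\P$ of positive $z$-degree whose initial monomials generate $A$. Each bigraded piece of $\HH_\P$ is finite-dimensional, so cancelling initial terms repeatedly shows that the $g_i$ generate $\HH_\P$. Let $B=\R[X_1,\ldots,X_N]$. It maps onto $\HH_\P$ by $X_i\mapsto g_i$, and onto $A$ by $X_i\mapsto\ini(g_i)$.

Let $U$ be $\HH_\P$ or $\overline\HH_\P$. We claim that the minimal $\Z^{d+1}$-graded free resolution of $\ini(U)$ over $B$ lifts to a bigraded free resolution of $U$ with the same ranks. Filter each bigraded piece of $U$ by leading exponents, so that the associated graded module is $\ini(U)$. Lifting generators gives a filtered map from a free module to $U$, whose associated graded map is the given surjection onto $\ini(U)$. All bigraded pieces are finite-dimensional. So the lifted map is surjective, and by counting dimensions the associated graded module of its kernel is the kernel of the associated graded map. Repeating the argument with the kernel proves the claim.

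Put $c=N-d-1$. Both $A$ and its canonical module have projective dimension $c$ over $B$, so $U$ has projective dimension at most $c$. The domain $\HH_\P$ has the same Hilbert function as $A$, so it has dimension $d+1$. So does its nonzero ideal $\overline\HH_\P$. By the Auslander--Buchsbaum formula, both are Cohen--Macaulay.

The minimal resolution of the canonical module of $A$ is dual to that of $A$, so its last term has rank one. Hence $D=\Ext_B^c(\overline\HH_\P,B)$ is cyclic. Since $\overline\HH_\P$ is Cohen--Macaulay of codimension $c$, we have $\Ext_B^c(D,B)\cong\overline\HH_\P$. It follows that $D$ and $\overline\HH_\P$ have the same annihilator, which is the kernel of $B\to\HH_\P$. Thus, up to shifts of the grading,
\[
D\cong\HH_\P\qquad\text{and}\qquad\overline\HH_\P\cong\Ext_B^c(\HH_\P,B).
\]
The last module is the canonical module of $\HH_\P$, again up to a shift.
\end{proof}

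\section{Lattice path matroids}

\begin{proof}[Proof of Theorem \ref{lpm}]
By \eqref{lpmpoly}, the lattice points of $t\P(M)$ correspond to the integer sequences $(y_0,\ldots,y_n)$ with $0\le y_i-y_{i-1}\le t$ and $tl_i\le y_i\le tu_i$. We apply Corollary \ref{rec} to $y_0,y_1,\ldots,y_{n-1}$ in turn.

Suppose that the current range of $y_{i-1}$ is $J_{i-1}$. For fixed $y_i$, the fibre is $J_{i-1}\cap[y_i-t,y_i]$. It has more than $s_i$ elements exactly when
\[
s_i\le t,\qquad s_i<|J_{i-1}|,\qquad\min J_{i-1}+s_i\le y_i\le\max J_{i-1}+t-s_i.
\]
So the new range of $y_i$ is $J_i$. At the end we are left with $J_n\subseteq\{kt\}$. This proves the first assertion.

To prove \eqref{expo}, we trade the conditions $s_i<|J_{i-1}|$ for signs. Let $\Lambda$ be the $\mathbb{Q}(q)$-vector space spanned by symbols $\langle\alpha,\beta\rangle$ with $\alpha,\beta\in\Z$, subject to $\langle\alpha,\beta\rangle=-\langle\beta,\alpha\rangle$. For $\alpha<\beta$, the symbol stands for the interval $\{\alpha,\ldots,\beta-1\}$. Put
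\[
\kappa_i(\alpha)=\max\{tl_i,\min\{\alpha,tu_i+1\}\},\qquad\pi_i(\alpha)=\max\{tl_i-\alpha,0\}.
\]
The following linear maps on $\Lambda$ are well defined:
\[
\Phi\langle\alpha,\beta\rangle=\sum_{a=0}^t\langle\alpha+a,\beta+t-a\rangle,\qquad
\Psi_i\langle\alpha,\beta\rangle=q^{-\pi_i(\alpha)-\pi_i(\beta)}\langle\kappa_i(\alpha),\kappa_i(\beta)\rangle.
\]

Let $\alpha<\beta$. In $\Phi\langle\alpha,\beta\rangle$, the terms with $a\ge\beta-\alpha$ cancel under $a\mapsto\beta-\alpha+t-a$. The remaining terms are intervals, and they correspond to the admissible choices of $s_i$. The map $\Psi_i$ intersects an interval with $[tl_i,tu_i]$. It gives $0$ if the intersection is empty, and otherwise it multiplies by $q^{-\delta}$, where $\delta$ is the increase in the left endpoint. For an admissible $s$, these increases add up to $kt-|s|$. Therefore
\[
i(M,t;q)\,\langle kt,kt+1\rangle=q^{kt}\,\Psi_n\Phi\cdots\Psi_1\Phi\,\langle0,1\rangle.
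\]

Now expand the right side without cancelling. For $s\in\{0,\ldots,t\}^n$, put $\alpha_0=0$, $\beta_0=1$ and
\[
\alpha_i'=\alpha_{i-1}+s_i,\quad\beta_i'=\beta_{i-1}+t-s_i,\quad
\alpha_i=\kappa_i(\alpha_i'),\quad\beta_i=\kappa_i(\beta_i').
\]
Since $\alpha_n,\beta_n\in\{kt,kt+1\}$, we obtain
\begin{equation}\label{signed}
i(M,t;q)=\sum_{s\in\{0,\ldots,t\}^n}(\beta_n-\alpha_n)\,q^{kt-\sum_i(\pi_i(\alpha_i')+\pi_i(\beta_i'))}.
\end{equation}

Partition the pairs $(t,s)$ into finitely many classes, according to whether each $\alpha'_i$ and each $\beta'_i$ is at most $tl_i$, lies in $[tl_i+1,tu_i]$, or is at least $tu_i+1$. Put $Y_i=s_1+\cdots+s_i$ and $Y_0=0$. By induction on $i$, on a fixed class each of $\alpha_i',\beta_i',\alpha_i,\beta_i$ has the form $\pm(Y_i-Y_j)+\gamma t+\delta$ with fixed $j\le i$ and $\gamma,\delta\in\Z$. So on each class the factor $\beta_n-\alpha_n$ is constant, and the exponent in \eqref{signed} is an integer affine function of $(t,Y)$.

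Moreover, each class is the set of lattice points of a polyhedron given by $t\ge0$ and by inequalities $Y_i-Y_j\le\gamma t+\delta$, among them $0\le Y_i-Y_{i-1}\le t$. The recession cone of such a polyhedron is $\{0\}$ or the cone over an alcoved polytope at height $t=1$. Its extreme rays are thus generated by lattice points with $t=1$. By (C1), the series $E_{\P(M)}(z,q)$ has a denominator which is a product of factors $1-q^jz$ with $j\in\Z$.

Regard this series as a rational function of $z$ over $\mathbb{Q}(q)$. It vanishes at $z=\infty$ by Theorem \ref{harm}(2). Its poles have order at most $\dim\P(M)+1\le n$, by (C2) applied to the cone $K$ of Section 5. By partial fractions,
\[
i(M,t;q)=\sum_{j\in\Z}f_j(t)q^{jt}\qquad(t\ge0),
\]
where finitely many $f_j$ are nonzero and each has degree less than $n$.

It remains to bound $j$. For a lattice point $v$ of $t\P(M)$, both $\prod_i\binom{x_i}{v_i}$ and $\prod_i\binom{t-x_i}{t-v_i}$ restrict to the indicator function of $v$ on $t\P(M)\cap\Z^n$. So $i(M,t;q)$ is a polynomial in $q$ of degree at most $t\min\{k,n-k\}$. Let $j_0$ and $j_1$ be the least and greatest indices with $f_j\ne0$. Expand at $q=0$ and at $q=\infty$. For all large $t$, the order of $i(M,t;q)$ in $q$ is $j_0t$ plus a constant, and its degree is $j_1t$ plus a constant. Hence $j_0\ge0$ and $j_1\le\min\{k,n-k\}$.
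\end{proof}

We end by showing that factors $1-q^az^b$ with $b>1$ cannot be avoided in Theorem \ref{harm}.

\begin{exam}\label{theta}
Let $\P\subseteq\R^7$ have coordinates $v_1,v_2,v_3,v_1',v_2',v_3',y$, and let it be defined by requiring that $v_i$, $v'_i-v_i$ and $y-v'_i$ lie in $[0,1]$ for $i=1,2,3$. Apply Corollary \ref{rec} to $t\P$. Eliminating $v_i$ and then $v'_i$ contributes a factor $q^{a+a'}$, where $0\le a\le t$ and $0\le a'\le\min\{t,2t-2a\}$. It restricts $y$ to $[p_i,3t-p_i]$, where $p_i=a+a'$. The largest possible value of $p_i$ is $\lfloor3t/2\rfloor$. Eliminating $y$ then contributes $1+q+\cdots+q^{3t-2\max_ip_i}$.

The degree of $i(\P,t;q)$ in $q$ is therefore $3t+\lfloor3t/2\rfloor$. By the last paragraph of the preceding proof, $i(\P,t;q)$ has no expansion of the form \eqref{expo}. The degrees at $t=1$ and $t=2$ are $4$ and $9$, so $\HH_\P$ is not generated in degree one.
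\end{exam}

\end{document}
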